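\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\renewcommand{\O}{\operatorname{O}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\IIS}{IIS}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
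\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stable invariants for iterated integrals]{Stable invariants for iterated integrals:\\ compact groups and optimal distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Invariants of curves under rigid motions are useful on noisy data when they neither amplify small perturbations nor hide real differences. We construct invariants of the iterated-integrals signature with both properties, valid for all curves: the Euclidean distance between the invariants of two curves is comparable to the distance between their truncated signatures after optimal alignment. In dimension $d$ and at truncation level $n$ the distortion is $O(d^4\sqrt{\log n})$. The order $\sqrt{\log n}$ is the best possible, for $\O_d(\R)$ and for each of its infinite closed subgroups. The construction applies to any orthogonal representation of a compact Lie group, with a bound that does not depend on the dimension of the representation. For a finite group $G$ it gives the optimal distortion $O(\sqrt{\log|G|})$.
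\end{abstract}
\subjclass[2020]{60L10, 30L05, 46B85, 57S15}
\keywords{Signature, geometric invariants, orthogonal group, orbit space, bi-Lipschitz embedding}

\maketitle
\tableofcontents

\section{Introduction}

Curves that come from images or sensors are observed with noise and in an arbitrary position. To compare them one wants features that do not change under rigid motions, that distinguish inequivalent curves, and that are stable. The \emph{iterated-integrals signature} is a natural source of such features. It ignores translations, it depends continuously on the curve in variation norm, and it determines the curve up to tree-like equivalence \cite{HL}. What remains is to remove the action of the orthogonal group without losing stability.

In \cite{DR}, Diehl and Reizenstein described the polynomial rotation invariants of the signature. In \cite{DPRT}, Diehl, Prei\ss, Ruddy and Tapia used a moving frame to obtain a minimal set of $\O_d(\R)$-invariants which separates orbits on a Zariski-open set of truncated log-signatures. Their motivation is robustness to noise, and they propose to extend their results to all paths and to further compact groups. They also announce a proof, by Diehl, Lyons, Ni and Prei\ss, that polynomial invariants separate orbits for every compact group.

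Separation does not imply stability. For planar curves, one of the invariants in \cite[Section 5.1]{DPRT} is
\[
\operatorname{sgn}(c_{12})\,\frac{c_2c_{122}-c_1c_{112}}{\sqrt{c_1^2+c_2^2}},
\]
where the $c_h$ are the coordinates of the log-signature. It jumps when the L\'evy area $c_{12}$ changes sign. Polynomial invariants have the opposite defect: $c_{12}^2$ turns a small area $t$ into a difference of size $t^2$. We therefore ask for invariants that are \emph{bi-Lipschitz} with respect to the distance between orbits. The ratio of the upper and lower Lipschitz constants is the \emph{distortion}. It plays the role of a condition number.

Bi-Lipschitz invariants have been studied intensively for other kinds of data, see \cite{CIM,BDMQV}. For a finite group $G$, max filtering gives invariants with distortion bounded by a power of $|G|$ \cite{CIMP,MQ}, and Eriksson-Bique \cite{EB} gave a bound that depends only on the dimension of the representation and grows at least exponentially with it. For groups of positive dimension there are sharp results for special actions \cite{CIM,BDMQV} and local results for general ones \cite{Qad}. We know of no earlier bound that is useful for signatures, where the group is infinite and the dimension is exponential in the truncation level.

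In this work we show that every closed group $G$ of orthogonal matrices has invariants with distortion at most
\[
C\,(1+\dim G)^2\sqrt{1+h(G)},
\]
where $C$ is an absolute constant and $h(G)$ is essentially the logarithm of the number of unit balls needed to cover $G$ (Theorem \ref{thm:main}). For a finite group the bound is $O(\sqrt{\log|G|})$, and this order is attained by cyclic shifts (Corollary \ref{cor:finite}).

For signatures of curves in $\R^d$ truncated at level $n$, we obtain finitely many $\O_d(\R)$-invariants, defined for all curves, with distortion $O(d^4\sqrt{\log n})$. For every infinite closed subgroup of $\O_d(\R)$, the smallest possible distortion is of order exactly $\sqrt{\log n}$ (Theorem \ref{thm:truncated}). The untruncated signature has bi-Lipschitz invariants if and only if the group is finite. For infinite groups we construct complete invariants that lose only an iterated logarithm (Theorem \ref{thm:full}). Our invariants are not polynomial, and they cannot be (Remark \ref{rem:poly}). We do not determine the optimal dependence on $d$, nor do we minimize the number of invariants.

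A moving frame selects one point on each orbit. We instead blur the whole orbit with Gaussian noise and record the square root of the resulting density. This is the statistical model of orbit recovery \cite{BBKNPW}; averaging as a remedy for discontinuous frames is studied in \cite{DLS}, and Gaussians at several scales were used to embed flat tori in \cite{HR,ART}. One noise level does not suffice, and using all of them destroys the upper Lipschitz bound. Following the idea of measured descent \cite{KLMN} (see also \cite{CNR}), we let volume growth choose finitely many levels at each point. Here the relevant volume is that of the \emph{approximate stabilizer} of the point, thickened by a fixed neighborhood of the identity. Where this volume grows quickly, many levels are chosen, and together they separate orbits. Where it does not double, nearby orbits are almost flat and parallel, and one level separates them. The lower bound adapts the Fourier method of Khot and Naor \cite{KN}.

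The paper is organized as follows. Section \ref{sec:prelim} collects background on the signature, on distortion, and on compact matrix groups. In Section \ref{sec:single} we define the critical scales of a point and study the Gaussian invariants at one scale. In Section \ref{sec:main} we combine the scales and prove the general upper and lower bounds. Section \ref{sec:curves} applies them to curves, and Section \ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Constants such as $c_G$ may depend on the subscript. Unless a base is shown, logarithms are natural.

\subsection{The iterated-integrals signature}

Let $d\ge2$. A \textbf{curve} is a continuous map $Z\colon[0,1]\to\R^d$ of finite length. Its \textbf{iterated-integrals signature} is the series $\IIS(Z)=\sum_{j\ge0}\IIS_j(Z)$, where $\IIS_0(Z)=1$ and
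\[
\IIS_j(Z)=\int_{0<s_1<\dots<s_j<1}\mathrm dZ_{s_1}\otimes\dots\otimes\mathrm dZ_{s_j}\in(\R^d)^{\otimes j}.
\]
We write $\IIS_{\le n}(Z)$ for its projection to $T_{\le n}=\bigoplus_{j\le n}(\R^d)^{\otimes j}$, and we use the Euclidean norm in which words are orthonormal. The truncated \textbf{log-signature} lies in the free step-$n$ nilpotent Lie algebra $\g_{\le n}=W_1\oplus\dots\oplus W_n\subset T_{\le n}$, where $W_1=\R^d$ and $W_{j+1}=[W_1,W_j]$.

We use three standard facts, see \cite[Chapter 7]{FV}. The signature of a concatenation is the product of the signatures. A curve of length $L$ satisfies $\|\IIS_j(Z)\|\le L^j/j!$. Every element of $\g_{\le n}$ is the truncated log-signature of a curve (Chow's theorem).

A closed subgroup $G\subset\O_d(\R)$ acts diagonally and isometrically on tensors. This action preserves $\g_{\le n}$ and satisfies $\IIS(gZ)=g\IIS(Z)$. For $1\le n\le\infty$ we define the \textbf{alignment distance}
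\[
\dist_{G,n}(Z,Z')=\min_{g\in G}\big\|\IIS_{\le n}(gZ)-\IIS_{\le n}(Z')\big\|.
\]
Two curves starting at the origin have the same signature if and only if they are tree-like equivalent \cite{HL}. Hence $\dist_{G,\infty}(Z,Z')=0$ exactly when $Z$ and $Z'$ agree up to translation, tree-like equivalence and the action of $G$.

\subsection{Invariants and distortion}

\begin{definition}
Let $(X,\dist)$ be a pseudometric space. A map $\Phi$ from $X$ to a Hilbert space has \textbf{distortion} at most $\Lambda/\lambda$ if $0<\lambda\le\Lambda<\infty$ and
\begin{equation}\label{eq:bilip}
\lambda\dist(x,y)\le\|\Phi(x)-\Phi(y)\|\le\Lambda\dist(x,y)\qquad\text{for all }x,y\in X.
\end{equation}
The \textbf{Euclidean distortion} $c_2(X)\in[1,\infty]$ is the infimum of $\Lambda/\lambda$ over all such maps.
\end{definition}

If $E$ is a finite-dimensional Euclidean space and $G\subset\O(E)$ is a closed subgroup, we write $c_2(E/G)$ for the Euclidean distortion of $E$ with the pseudometric
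\[
\dist_G(x,y)=\min_{g\in G}\|gx-y\|.
\]
A map satisfying \eqref{eq:bilip} is then invariant and separates all orbits.

\begin{remark}\label{rem:poly}
If $G$ is nontrivial, such a map is not differentiable at $0$; this is a special case of a result in \cite{CIM}. Indeed, let $P$ be the orthogonal projection onto the vectors fixed by $G$, and take $v\neq0$ with $Pv=0$. The derivative at $0$ of an invariant map factors through $P$. It would follow that $\|\Phi(tv)-\Phi(0)\|=o(t)$, whereas $\dist_G(tv,0)=|t|\,\|v\|$.
\end{remark}

\begin{lemma}\label{lem:limit}
If pseudometrics of Euclidean distortion at most $A$ on a set $X$ converge pointwise, then the limit has Euclidean distortion at most $A$.
\end{lemma}

\begin{proof}
Fix $x_0\in X$ and choose almost optimal maps $\Phi_i$ with $\lambda=1$ and $\Phi_i(x_0)=0$. The kernels $\langle\Phi_i(x),\Phi_i(y)\rangle$ are pointwise bounded, so a subnet converges pointwise. The limit is positive semidefinite, and hence is the Gram kernel of a map with the required bounds.
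\end{proof}

\subsection{Compact matrix groups}

From here to the end of Section \ref{sec:main}, $G$ is a closed subgroup of $\O(E)$. We denote by $\kk$ its Lie algebra, by $D$ its dimension, and by $\mu$ its Haar probability measure. Matrices carry the operator norm.

Let $|g|\in[0,\infty]$ be the infimum of the lengths of the paths in $G$ from $\id$ to $g$. Thus $\|g-\id\|\le|g|$, and $|g|=\infty$ outside the identity component. The sets $U_\eps=\{g\in G:|g|\le\eps\}$ are compact symmetric neighborhoods of the identity. They are invariant under conjugation, and $U_\eps U_\eps\subset U_{2\eps}$.

\begin{definition}
The \textbf{entropy} of $G\subset\O(E)$ is $h(G)=\log_2\big(1/\mu(U_{1/2})\big)$.
\end{definition}

For $\xi,\xi'\in\kk$, the path $t\mapsto e^{\xi'+t(\xi-\xi')}$ has speed at most $\|\xi-\xi'\|$, by Duhamel's formula. Therefore
\begin{equation}\label{eq:explip}
\|e^\xi-e^{\xi'}\|\le|e^{-\xi'}e^\xi|\le\|\xi-\xi'\|.
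\end{equation}
We also use the usual volume estimate: a $t$-separated subset of a ball of radius $R$ in a $D$-dimensional normed space has at most $(1+2R/t)^D$ points.

\begin{example}\label{ex:entropy}
If $G$ is finite, then $U_\eps=\{\id\}$ and $h(G)=\log_2|G|$. Every element of $\SO_d(\R)$ is of the form $e^\xi$ with $\|\xi\|\le\pi$. By \eqref{eq:explip} this group is covered by $(1+4\pi)^D$ translates of $U_{1/2}$. So $h(G)\le1+4D$ for $G=\SO_d(\R)$ and $G=\O_d(\R)$ acting on $\R^d$.
\end{example}

\begin{lemma}\label{lem:log}
If $|u|\le1/2$, then $u=e^\xi$ with $\xi\in\kk$ and $\|\xi\|\le2|u|$. Moreover, for all $x\in E$,
\[
\|ux-x-\xi x\|\le\tfrac12\|\xi\|\,\|\xi x\|\qquad\text{and}\qquad\|\xi x\|\le2\|ux-x\|.
\]
\end{lemma}

\begin{proof}
Join $\id$ to $u$ by a path $u_t$ in $G$ of length less than $1$. The principal logarithm $\xi_t$ of $u_t$ is continuous in $t$ and satisfies $\|\xi_t\|\le\frac\pi2\|u_t-\id\|<\pi$. The set of $t$ with $\xi_t\in\kk$ is closed and contains $0$. It is also open, because $\exp\colon\kk\to G$ is a local diffeomorphism at every point of norm less than $\pi$. This proves the first claim. The first inequality follows from $ux-x=\int_0^1e^{s\xi}\xi x\,\mathrm ds$ and \eqref{eq:explip}. It implies the second, since $\|\xi\|\le1$.
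\end{proof}

The \textbf{displacement} and the \textbf{approximate stabilizers} of $x\in E$ are
\[
\ell_x(g)=\|gx-x\|,\qquad B_x(t)=\{g\in G:\ell_x(g)\le t\}.
\]
We have $\ell_x(g^{-1})=\ell_x(g)$, $\ell_x(gg')\le\ell_x(g)+\ell_x(g')$ and $|\ell_x(g)-\ell_y(g)|\le2\|x-y\|$.

\begin{lemma}\label{lem:doubling}
For $x\in E$, $0<\eps\le1/4$ and $t>0$,
\[
\mu\big(U_{2\eps}\cap B_x(2t)\big)\le2^{5D}\mu\big(U_\eps\cap B_x(t)\big).
\]
In particular, taking $x=0$, we have $\mu(U_{2\eps})\le2^{5D}\mu(U_\eps)$.
\end{lemma}

\begin{proof}
Consider the norm $\|\xi\|_*=\max(\|\xi\|/\eps,\|\xi x\|/t)$ on $\kk$. By Lemma \ref{lem:log}, each element of $U_{2\eps}\cap B_x(2t)$ is of the form $e^\xi$ with $\|\xi\|_*\le4$. This ball has a $\frac12$-net with at most $17^D$ points. If $\xi'$ is a net point with $\|\xi-\xi'\|_*\le\frac12$, then $|e^{-\xi'}e^\xi|\le\eps$, and the integral formula above gives
\[
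\ell_x(e^{-\xi'}e^\xi)=\|e^\xi x-e^{\xi'}x\|\le\|(\xi-\xi')x\|+\tfrac12\|\xi-\xi'\|\,\|\xi'x\|\le t/2+\eps t\le t.
\]
So $17^D$ translates of $U_\eps\cap B_x(t)$ cover $U_{2\eps}\cap B_x(2t)$.
\end{proof}

\section{Invariants at a single scale}\label{sec:single}

In this section $\eps\le1/4$ is a fixed power of two, to be chosen in Section \ref{sec:main}. None of the absolute constants depends on it. We put
\[
\Delta=(1+D)\log_2(2+D),\qquad J=\big\lfloor\log_2(1/\mu(U_\eps))\big\rfloor.
\]
By Lemma \ref{lem:doubling},
\begin{equation}\label{eq:J}
J\le h(G)+5D\log_2(1/\eps).
\end{equation}

\subsection{Critical scales}

For $x\in E$ and $t\ge0$ let
\[
V_x(t)=\frac{\mu\big(U_\eps B_x(t)\big)}{\mu(U_\eps)}\in[1,2^{J+1}).
\]
This function is nondecreasing and right-continuous, and it is at least $2^J$ for $t\ge2\|x\|$.

\begin{definition}
For $1\le j\le J$ let $R_j(x)=\min\{t\ge0:V_x(t)\ge2^j\}$. The \textbf{critical scales} of $x$ are
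\[
\rho_j(x)=\min_{j\le i\le J}\frac{R_i(x)}{\sqrt{1+i-j}},\qquad1\le j\le J.
\]
We count them by
\[
N_x(s)=\#\{j:\rho_j(x)\le s\},\qquad a_x(r)=N_x(16r)-N_x(r/2).
\]
\end{definition}

Clearly $\rho_1\le\dots\le\rho_J$. Since $B_{gx}(t)=gB_x(t)g^{-1}$ and $B_x(t)\subset B_y(t+2\|x-y\|)$, the functions $R_j$ and $\rho_j$ are $G$-invariant and $2$-Lipschitz.

\begin{example}
Let $\O_2(\R)$ act on $\g_{\le2}\cong\R^2\oplus\R$, and write $x=(v,a)$, where $v$ is the increment and $a$ is the suitably normalized area. Suppose that $|a|$ is much smaller than $\eps\|v\|$. Then $V_x$ first doubles at $t=2|a|$, when the reflection fixing $v$ enters $B_x(t)$. Thus $\rho_1(x)=2|a|$ measures the distance to the wall $c_{12}=0$ where the moving frame of \cite{DPRT} jumps. The other critical scales are comparable to $\|v\|$, up to factors depending on $\eps$.
\end{example}

The square root in the definition is chosen to balance volume growth against Gaussian decay.

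\begin{lemma}\label{lem:growth}
Let $s>0$ and $N=N_x(s)$.
\begin{enumerate}
\item For all $t\ge0$ we have $V_x(t)\le2^{N+1+t^2/s^2}$.
\item For some $t\ge s$ we have $V_x(t)\ge2^{N-1+t^2/s^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim let $2^i\le V_x(t)<2^{i+1}$. We may assume $i>N$. Then $\rho_{N+1}(x)>s$ gives $t\ge R_i(x)>s\sqrt{i-N}$, that is, $i<N+t^2/s^2$.

For the second claim take $t=s$ if $N=0$. Otherwise $\rho_N(x)\le s$, so there is $i\ge N$ with $R_i(x)\le t:=s\sqrt{1+i-N}$. Then $V_x(t)\ge2^i=2^{N-1+t^2/s^2}$.
\end{proof}

The next lemma says that two orbits are almost flat and almost parallel throughout a range without critical scales, however long that range is.

\begin{lemma}\label{lem:flat}
Let $y=x+\delta e$, where $\|e\|=1$ and $\delta=\dist_G(x,y)>0$. Let $8\delta\le\beta\le\infty$, and suppose that neither $x$ nor $y$ has a critical scale in $[\eps\delta,\beta)$. Then every $g\in G$ with $\ell_x(g)\le\beta/2$ satisfies
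\[
|\langle e,gx-x\rangle|\le4\eps\big(\ell_x(g)+\delta\big)\qquad\text{and}\qquad\|ge-e\|\le7\sqrt\eps.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\eps\delta$, and let $j$ be the number of critical scales of $x$ below $\alpha$. If $j<J$, then $R_{j+1}(x)\ge\rho_{j+1}(x)\ge\beta$. If $j\ge1$, the terms with $i>j$ in the definition of $\rho_j(x)$ are at least $\rho_{j+1}(x)/\sqrt2>\alpha$, so $R_j(x)=\rho_j(x)<\alpha$. In all cases
\[
V_x(t)<2^{j+1}\le2V_x(\alpha)\qquad\text{for }t<\beta.
\]
The sets $U_\eps B_x(\alpha)$ and $gU_\eps B_x(\alpha)=U_\eps gB_x(\alpha)$ have the same measure and lie in $U_\eps B_x(\ell_x(g)+\alpha)$. Since $\ell_x(g)+\alpha<\beta$, they intersect. Using the conjugation invariance of $U_\eps$, we obtain a factorization
\[
g=ub,\qquad|u|\le2\eps,\quad\ell_x(b)\le2\alpha.
\]
Write $u=\exp\xi$ as in Lemma \ref{lem:log}. The function $t\mapsto\|\exp(t\xi)x-y\|^2$ is minimal at $0$, so $\langle e,\xi x\rangle=0$. Lemma \ref{lem:log} now gives $|\langle e,ux-x\rangle|\le4\eps\ell_x(u)$. Since $\|gx-ux\|\le2\alpha$,
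\[
|\langle e,gx-x\rangle|\le4\eps\big(\ell_x(g)+2\alpha\big)+2\alpha\le4\eps\big(\ell_x(g)+\delta\big).
\]
This is the first claim. By symmetry it also holds with $y$ in place of $x$. We apply it to $b$, which satisfies $\ell_y(b)\le2\alpha+2\delta\le3\delta\le\beta/2$, and find $|\langle e,by-y\rangle|\le16\eps\delta$. Therefore
\[
\|be-e\|^2=2\langle e,e-be\rangle=\frac2\delta\big(\langle e,bx-x\rangle-\langle e,by-y\rangle\big)\le36\eps.
\]
Finally $\|ge-e\|\le\|be-e\|+\|u-\id\|\le6\sqrt\eps+2\eps\le7\sqrt\eps$.
\end{proof}

\subsection{Gaussian invariants}

Let $z$ be a standard Gaussian vector in $E$, and let $\varphi_r$ be the density of $rz$ for $r>0$.

\begin{definition}
The \textbf{Gaussian invariant} of $x$ at scale $r$ is the unit vector
\[
\Psi_r(x)=\sqrt{p_{x,r}}\in L^2(E),\qquad p_{x,r}(Y)=\int_G\varphi_r(Y-gx)\,\mathrm d\mu(g).
\]
\end{definition}

\begin{lemma}\label{lem:hellinger}
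The map $\Psi_r$ is $G$-invariant. For all $x,y\in E$ and every $G$-invariant Borel set $S\subset E$,
\[
\big|\PP(x+rz\in S)-\PP(y+rz\in S)\big|\le\|\Psi_r(x)-\Psi_r(y)\|\le\frac{\|x-y\|}{2r}.
\]
\end{lemma}

\begin{proof}
Invariance is clear. Since $S$ is invariant, $\PP(x+rz\in S)=\int_Sp_{x,r}$. The left-hand side is thus at most $\frac12\int|p_{x,r}-p_{y,r}|$, and the first inequality follows from Cauchy--Schwarz. By Cauchy--Schwarz on $G$,
\[
\langle\Psi_r(x),\Psi_r(y)\rangle\ge\int_G\int_E\sqrt{\varphi_r(Y-gx)\varphi_r(Y-gy)}\,\mathrm dY\,\mathrm d\mu(g)=\exp\Big(-\frac{\|x-y\|^2}{8r^2}\Big),
\]
which gives the second.
\end{proof}

To bound $\|\Psi_r(x)-\Psi_r(y)\|$ from below we will exhibit suitable sets $S$. For $w\in E$ consider the random variable
\[
W(w)=\sqrt{\frac{\varphi_r(rz-rw)}{\varphi_r(rz)}}=\exp\Big(\frac{\langle w,z\rangle}2-\frac{\|w\|^2}4\Big).
\]
Completing the square shows that, for every measurable $F\ge0$,
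\begin{equation}\label{eq:tilt}
\EE\big[F(z)W(w)\big]=\exp(-\|w\|^2/8)\,\EE F(z+w/2).
\end{equation}
For given $x$ and $r$ we abbreviate
\[
w_g=\frac{gx-x}r,\qquad I=\int_G\exp\big(-\|w_g\|^2/64\big)\,\mathrm d\mu(g).
\]

\begin{lemma}\label{lem:key}
There is an absolute constant $C_1$ such that, with probability at least $0.99$,
\[
\int_GW(w_g)\,\mathrm d\mu(g)\ge\exp\big(-C_1(\Delta+a_x(r))\big)\,I.
\]
\end{lemma}

\begin{proof}
We omit the subscript $x$ and put $m(t)=\mu(U_\eps\cap B(t))$. By Lemma \ref{lem:doubling}, $m(2t)\le2^{5D}m(t)$. We first show that
\begin{equation}\label{eq:factor}
\mu(B(t))\le2^{5D}V(t)m(t),\qquad\mu(B(2t))\ge2^{-5D}V(t)m(t).
\end{equation}
For compact sets $A,B\subset G$ we have $\mu(A)\mu(B)=\int\mu(A\cap gB)\,\mathrm d\mu(g)$. Take first $A=U_\eps$ and $B=B(t)$. Then $A\cap gB$ is empty unless $g\in U_\eps B(t)$, and if it contains $u$, it lies in $u(U_{2\eps}\cap B(2t))$. Take next $A=U_{2\eps}$ and $B=B(2t)$. If $g=ub$ with $u\in U_\eps$ and $b\in B(t)$, then $A\cap gB$ contains $u(U_\eps\cap B(t))$. Together with Lemma \ref{lem:doubling}, these two observations give \eqref{eq:factor}.

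To estimate $I$, split $G$ into the shells $i\le\|w_g\|^2<i+1$. By \eqref{eq:factor} and the first part of Lemma \ref{lem:growth} with $s=16r$,
\begin{align*}
I&\le\sum_{i\ge0}\exp(-i/64)\,\mu\big(B(r\sqrt{i+1})\big)\\
&\le2^{N(16r)+1+10D}m(r)\sum_{i\ge0}\exp(-i/64)\,2^{(i+1)/256}(i+1)^{5D/2}\le\exp(C\Delta)\,2^{N(16r)}m(r).
\end{align*}

Now let $t\ge r/2$ be given by the second part of Lemma \ref{lem:growth} with $s=r/2$. Let $\bar w$ be the mean of $w_g$ over $B(2t)$, so that $\|\bar w\|\le2t/r$. With probability at least $0.99$ we have $\langle\bar w,z\rangle\ge-6t/r$. On this event, Jensen's inequality on $B(2t)$ and \eqref{eq:factor} give
\begin{align*}
\int_GW(w_g)\,\mathrm d\mu(g)&\ge\mu(B(2t))\exp\big(-3t/r-t^2/r^2\big)\\
&\ge2^{N(r/2)-1-10D}m(r)\,2^{4t^2/r^2}\exp\big(-3-2t^2/r^2\big)\ge\exp(-C\Delta)\,2^{N(r/2)}m(r),
\end{align*}
where we used $4\log2>2$. Comparing the two estimates proves the lemma.
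\end{proof}

We can now separate orbits in two regimes. In the first, the scale is small compared with their distance.

\begin{proposition}\label{prop:far}
There is an absolute constant $C_2$ with the following property. If $\delta=\dist_G(x,y)$ satisfies
\begin{equation}\label{eq:far}
\delta^2/r^2\ge C_2\big(\Delta+a_x(r)+a_y(r)\big),
\end{equation}
then $\|\Psi_r(x)-\Psi_r(y)\|\ge1/2$.
\end{proposition}

\begin{proof}
We may assume $\|x-y\|=\delta$. Let $f_x(Y)=\int_G\sqrt{\varphi_r(Y-gx)}\,\mathrm d\mu(g)$, and define $f_y$ in the same way. The set $S=\{f_x>f_y\}$ is $G$-invariant. With $w_g'=(gy-x)/r$, we have $x+rz\in S$ if and only if
\[
\int_GW(w_g)\,\mathrm d\mu(g)>\int_GW(w_g')\,\mathrm d\mu(g).
\]
For every $g$ we have $\|gy-x\|\ge\delta$, and hence $\ell_x(g)\le\delta+\|gy-x\|\le2\|gy-x\|$. It follows that $\|w_g'\|^2\ge\delta^2/(2r^2)+\|w_g\|^2/8$. By \eqref{eq:tilt} and Markov's inequality, with probability at least $0.99$,
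\[
\int_GW(w_g')\,\mathrm d\mu(g)\le100\exp\big(-\delta^2/(16r^2)\big)\,I.
\]
For $C_2=16(C_1+5)$, Lemma \ref{lem:key} therefore gives $\PP(x+rz\in S)\ge0.98$. By symmetry $\PP(y+rz\in S)\le0.02$, and Lemma \ref{lem:hellinger} applies.
\end{proof}

In the second regime the scale is large, but the orbits are flat and parallel.

\begin{proposition}\label{prop:near}
There is an absolute constant $C_3\ge1$ with the following property. Let $y=x+\delta e$ with $\|e\|=1$ and $0<\delta\le r/10$, and let $\kappa\ge\sqrt{C_3\Delta}$. Suppose that $a_x(r)=0$ and that
\begin{equation}\label{eq:near}
|\langle e,gx-x\rangle|\le\frac r{30},\qquad\|ge-e\|\le\frac1{30\kappa}\qquad\text{for all }g\in B_x(\kappa r).
\end{equation}
Then $\|\Psi_r(x)-\Psi_r(y)\|\ge\delta/(10r)$.
\end{proposition}

\begin{proof}
The set
\[
S=\Big\{Y\in E:\int_G\langle ge,Y-gx\rangle\sqrt{\varphi_r(Y-gx)}\,\mathrm d\mu(g)>0\Big\}
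\]
is $G$-invariant. Put $\zeta=\langle e,z\rangle$ and
\[
X_g=\langle ge-e,z\rangle-\langle ge,w_g\rangle,\qquad\bar X=\frac{\int_GX_gW(w_g)\,\mathrm d\mu(g)}{\int_GW(w_g)\,\mathrm d\mu(g)}.
\]
Then $x+rz\in S$ if and only if $\zeta+\bar X>0$. We claim that
\begin{equation}\label{eq:claim}
\PP\big(|\bar X|\le1/5\big)\ge0.98.
\end{equation}

Let $F(t)=|t|$ for $|t|>1/10$ and $F(t)=0$ otherwise. By \eqref{eq:tilt},
\[
\EE\big[F(X_g)W(w_g)\big]=\exp(-\|w_g\|^2/8)\,\EE F(X_g'),
\]
where $X_g'$ is Gaussian with standard deviation $\|ge-e\|$ and mean
\[
-\tfrac12\langle ge+e,w_g\rangle=-\langle e,w_g\rangle-\tfrac12\langle ge-e,w_g\rangle.
\]
If $\|w_g\|\le\kappa$, then by \eqref{eq:near} this mean is at most $1/20$ in absolute value, and $\PP(|X_g'|>1/10)\le2\exp(-\kappa^2)$. Cauchy--Schwarz then gives $\EE F(X_g')\le\exp(-\kappa^2/2)$. If $\|w_g\|>\kappa$, we use the bound $\EE F(X_g')\le2+\|w_g\|$. In both cases
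\[
\EE\big[F(X_g)W(w_g)\big]\le C\exp(-\kappa^2/16)\exp(-\|w_g\|^2/64).
\]
We integrate over $G$ and apply Markov's inequality and Lemma \ref{lem:key}. Since $|X_g|\le1/10+F(X_g)$, we obtain, with probability at least $0.98$,
\[
|\bar X|\le\tfrac1{10}+100\,C\exp\big(C_1\Delta-\kappa^2/16\big).
\]
This proves \eqref{eq:claim} if $C_3$ is large enough.

The events $A=\{x+rz\in S\}$ and $\{\zeta>0\}$ can differ only where $|\zeta|\le1/5$ or $|\bar X|>1/5$. Hence
\[
\EE[\zeta1_A]\ge\frac1{\sqrt{2\pi}}-\frac15\,\PP\big(|\zeta|\le\tfrac15\big)-\sqrt{0.02}>\frac15.
\]
Let $\tau=\delta/r\le1/10$. The variable $\exp(\tau\zeta-\tau^2/2)-1-\tau\zeta$ has second moment $\exp(\tau^2)-1-\tau^2\le\tau^4$. Therefore
\[
\PP(y+rz\in S)-\PP(x+rz\in S)=\EE\big[\big(\exp(\tau\zeta-\tau^2/2)-1\big)1_A\big]\ge\frac\tau5-\tau^2\ge\frac\tau{10},
\]
and we conclude by Lemma \ref{lem:hellinger}.
\end{proof}

\section{Bi-Lipschitz invariants for compact groups}\label{sec:main}

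\subsection{Combining the scales}

Let $\kappa$ be the smallest power of two with $\kappa\ge16$ and $\kappa^2\ge\max(2C_2,C_3)\Delta$. We set
\[
\eps=2^{-16}\kappa^{-2},\qquad K=80\kappa/\eps.
\]
Let $\chi\colon[0,\infty)\to[0,1]$ be a $2$-Lipschitz function that equals $1$ on $[1,K]$ and vanishes outside $(1/2,K+1)$. For $1\le j\le J$ and a dyadic scale $r\in2^\Z$ put
\[
\Phi_{j,r}(x)=r\,\chi\big(\rho_j(x)/r\big)\,\Psi_r(x).
\]
With $Px=\int_Ggx\,\mathrm d\mu(g)$, our invariant is the orthogonal sum
\begin{equation}\label{eq:Phi}
\Phi(x)=Px\ \oplus\ \bigoplus_{j=1}^J\ \bigoplus_{r\in2^\Z}\Phi_{j,r}(x).
\end{equation}
For each $x$ and $j$, at most $C\log K$ of the terms are nonzero.

\begin{theorem}\label{thm:main}
Let $G\subset\O(E)$ be a closed subgroup of dimension $D$, and let $\Delta=(1+D)\log_2(2+D)$. Then, for all $x,y\in E$,
\begin{equation}\label{eq:main}
\frac c\Delta\,\dist_G(x,y)\le\|\Phi(x)-\Phi(y)\|\le C\sqrt{(h(G)+\Delta)\log(2\Delta)}\,\dist_G(x,y).
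\end{equation}
In particular $c_2(E/G)\le C(1+D)^2\sqrt{1+h(G)}$.
\end{theorem}

\begin{proof}
The map $\Phi$ is invariant, so we may assume $y=x+\delta e$ with $\|e\|=1$ and $\delta=\dist_G(x,y)>0$.

The weight $r\chi(\rho_j/r)$ is $4$-Lipschitz and bounded by $r$. By Lemma \ref{lem:hellinger}, each $\Phi_{j,r}$ is therefore $5$-Lipschitz. At most $CJ\log K$ of these maps are nonzero at $x$ or at $y$. Since $\log K\le C\log(2\Delta)$, and $J\le h(G)+C\Delta$ by \eqref{eq:J}, the upper bound follows.

For the lower bound, call $(j,r)$ \emph{active} if $\rho_j(x)$ or $\rho_j(y)$ lies in $[r,Kr]$. For unit vectors $v,v'$ and $t\ge0$ we have
\[
r\|v-v'\|\le\|rv-tv'\|+|r-t|\le2\|rv-tv'\|.
\]
Hence every active pair satisfies
\begin{equation}\label{eq:active}
\|\Phi_{j,r}(x)-\Phi_{j,r}(y)\|\ge\frac r2\,\|\Psi_r(x)-\Psi_r(y)\|.
\end{equation}
Let $\beta$ be the smallest critical scale of $x$ or $y$ that is at least $\eps\delta$, with $\beta=\infty$ if there is none. If $\beta$ is finite, let $j_0$ be its index. There are three cases.

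\emph{Case 1: $\beta<40\kappa\delta$.} Let $r_0$ be the dyadic scale in $(\eps\delta/2,\eps\delta]$. Then $(j_0,r_0)$ is active, and $\delta^2/r_0^2\ge2C_2\Delta$. Since $a_x,a_y\le J$, there is a largest dyadic scale $r\le r_0$ at which \eqref{eq:far} holds. By Proposition \ref{prop:far} and \eqref{eq:active}, each active pair at this scale satisfies
\[
\|\Phi_{j,r}(x)-\Phi_{j,r}(y)\|\ge r/4.
\]
If $r=r_0$, this gives $\|\Phi(x)-\Phi(y)\|\ge\eps\delta/8\ge c\delta/\Delta$. If $r<r_0$, then \eqref{eq:far} fails at $2r$, while $C_2\Delta\le\delta^2/(8r^2)$. Thus
\[
a_x(2r)+a_y(2r)>\frac{\delta^2}{8C_2r^2}.
\]
The left-hand side counts the critical scales of $x$ and $y$ in $(r,32r]$. So at least $\delta^2/(16C_2r^2)$ pairs at scale $r$ are active, and $\|\Phi(x)-\Phi(y)\|^2\ge\delta^2/(256C_2)$.

\emph{Case 2: $40\kappa\delta\le\beta<\infty$.} Let $r$ be the dyadic scale in $(\beta/(4\kappa),\beta/(2\kappa)]$. Then $(j_0,r)$ is active and $r\ge10\delta$. Also $a_x(r)=0$, because $(r/2,16r]\subset[\eps\delta,\beta)$. Since $\kappa r\le\beta/2$, Lemma \ref{lem:flat} shows that every $g\in B_x(\kappa r)$ satisfies
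\[
|\langle e,gx-x\rangle|\le8\eps\kappa r\le\frac r{30},\qquad\|ge-e\|\le\frac7{256\kappa}\le\frac1{30\kappa}.
\]
Proposition \ref{prop:near} and \eqref{eq:active} give $\|\Phi(x)-\Phi(y)\|\ge\delta/20$.

\emph{Case 3: $\beta=\infty$.} By Lemma \ref{lem:flat}, $\|ge-e\|\le1/2$ for all $g\in G$. Hence $\|Pe\|\ge1/2$ and $\|Px-Py\|\ge\delta/2$.
\end{proof}

\subsection{A finite set of invariants}

The map \eqref{eq:Phi} takes values in an infinite-dimensional space. Two standard devices, a colored partition of unity and a periodic identification of scales as in Assouad's theorem \cite{Ass}, reduce it to finitely many real-valued invariants.

\begin{proposition}\label{prop:finite}
There is a map from $E$ to a finite-dimensional Euclidean space that satisfies \eqref{eq:main}, with different absolute constants.
\end{proposition}

\begin{proof}
The lower bound in Theorem \ref{thm:main} used only $P$ and active pairs with $\delta\le Tr$, where
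\[
T=2/\eps+2\sqrt{C_2(\Delta+2J)}.
\]
Put $\eta=1/(100T)$ and $\Psi=\Psi_1$, and note that $\|\Psi_r(x)-\Psi_r(y)\|=\|\Psi(x/r)-\Psi(y/r)\|$. We first construct an invariant map $\psi$ from $E$ to the unit ball of a finite-dimensional space such that
\begin{equation}\label{eq:psi}
\Big|\,\|\psi(x)-\psi(y)\|-\|\Psi(x)-\Psi(y)\|\,\Big|\le2\eta\|x-y\|\qquad\text{whenever }\|x-y\|\le T.
\end{equation}

Write $p=p_{x,1}$, and let $p_v$ and $p_{vv'}$ be its derivatives with respect to $x$ along unit vectors $v,v'$. Jensen's inequality gives $\int(p_v/p)^4p\le3$ and $\int(p_{vv'}/p)^2p\le2$. Since
\[
\partial_v\partial_{v'}\sqrt p=\sqrt p\,\Big(\frac{p_{vv'}}{2p}-\frac{p_vp_{v'}}{4p^2}\Big),
\]
the derivative of $\Psi\colon E\to L^2(E)$ is $2$-Lipschitz.

Let $\sigma\ge T$, and let $Q\subset E$ be a maximal $\sigma$-separated set for $\dist_G$. A $\dist_G$-ball of radius $8\sigma$ contains at most $17^{\dim E}$ points of $Q$. So we can color $Q$ with this many colors, in such a way that points of the same color are more than $8\sigma$ apart. Let $\theta(x)\in\ell^2(Q)$ be the unit vector proportional to $\big((2-\dist_G(x,q)/\sigma)_+\big)_{q\in Q}$. We fix $\sigma$ so large that $\theta$ is $\eta$-Lipschitz.

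For $q\in Q$, let $F_q\subset L^2(E)$ be spanned by the partial derivatives of $\Psi$ at the points of an $\eta/2$-net of the Euclidean ball of radius $3\sigma$ around $q$. Let $\Pi_q$ be the orthogonal projection onto $F_q$. The dimension of $F_q$ is bounded independently of $q$. The derivative of $(\id-\Pi_q)\Psi$ has norm at most $\eta$ on that ball and, by invariance, on all its images under $G$. Embed the spaces $F_q$ isometrically in one finite-dimensional space, using mutually orthogonal subspaces for different colors, and set
\[
\psi(x)=\sum_{q\in Q}\theta_q(x)\,\Pi_q\Psi(x).
\]
If $\|x-y\|\le T$, the points $q$ that contribute to $\psi(x)$ or $\psi(y)$ have distinct colors, and they are within $3\sigma$ of every point of the segment from $x$ to $y$. Thus \eqref{eq:psi} follows from
\[
\psi(x)-\psi(y)=\sum_q\theta_q(x)\,\Pi_q\big(\Psi(x)-\Psi(y)\big)+\sum_q\big(\theta_q(x)-\theta_q(y)\big)\Pi_q\Psi(y).
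\]

Now replace $\Psi_r(x)$ by the pair $(1,\psi(x/r))$ in the definition of $\Phi_{j,r}$. By \eqref{eq:psi}, $\psi$ is $1$-Lipschitz, so the new maps are $C$-Lipschitz. Inequality \eqref{eq:active} holds with $\psi(\cdot/r)$ on the right, because the first coordinate records the weight. For $\delta\le Tr$, the bounds of Propositions \ref{prop:far} and \ref{prop:near} hold for $\psi(\cdot/r)$ up to a factor $2$.

Finally, choose $M$ with $2^M>2(K+2T+1)$. For each $j$, add up those $\Phi_{j,r}$ for which $\log_2r$ has a given residue modulo $M$. At any point at most one term of such a sum is nonzero, so the upper bound changes by at most a factor $\sqrt2$. Consider an active pair with $\delta\le Tr$, say with $\rho_j(x)\in[r,Kr]$. Then $\rho_j(y)\le(K+2T)r$, so no larger scale in the residue class of $r$ contributes at $y$. If a smaller one does, then the first coordinates of the sums at $x$ and $y$ differ by at least $r/2$, which exceeds the contribution used in the proof. Otherwise the contribution is unchanged. The lower bound is therefore preserved, and only finitely many coordinates remain.
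\end{proof}

\subsection{A lower bound}

The following argument is modeled on the treatment of quotients of cubes and tori in \cite{KN}. We say that a group $H$ acts on a plane \emph{through a character} $\omega$ if the plane can be identified isometrically with $\mathbb C$ so that $g\in H$ acts as multiplication by $\omega(g)$.

\begin{proposition}\label{prop:lower}
Let $H\subset G$ be a torus or a cyclic group of prime order. Suppose that $E$ contains $p\ge2$ mutually orthogonal planes on which $H$ acts through distinct characters. Suppose also that $G$ is covered by $p^B$ operator norm balls of radius $1/4$ with centers in $G$, where $B\ge1$. Then
\[
c_2(E/G)\ge c\sqrt{\frac{\log p}{\log(2B)}}.
\]
\end{proposition}

\begin{proof}
Let $k=\lceil8\log(2p^B)\rceil\le18B\log p$ and $s=\lfloor c_0\log p/\log(2B)\rfloor$, with a small absolute constant $c_0$. Since $c_2\ge1$, we may assume $s\ge2$. If $c_0$ is small enough, the number of $\gamma\in\Z^k$ with $\|\gamma\|^2\le s$ is at most
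\[
\binom{2k+s}s\le\Big(\frac{9k}s\Big)^s\le\Big(\frac{324B\log(2B)}{c_0}\Big)^s<p.
\]
Choose $\omega_1,\dots,\omega_k$ independently and uniformly among the $p$ characters. For a nonzero $\gamma$ as above, $\prod_l\omega_l^{\gamma_l}$ is trivial with probability at most $1/p$, because $\omega\mapsto\omega^{\gamma_l}$ is injective when $0<|\gamma_l|<p$. We can thus fix a choice with
\begin{equation}\label{eq:norel}
\prod_{l=1}^k\omega_l^{\gamma_l}\neq1\qquad\text{whenever }0<\|\gamma\|^2\le s.
\end{equation}
In particular the $\omega_l$ are distinct. Identify the sum of the corresponding planes with $\mathbb C^k$. For $\theta\in(\R/2\pi\Z)^k$ put $x(\theta)=k^{-1/2}(e^{\mathrm i\theta_1},\dots,e^{\mathrm i\theta_k})$.

Let $\theta,\theta'$ be independent and uniform. For a fixed unit vector $v$, Hoeffding's inequality gives $\PP(\langle x(\theta),v\rangle\ge1/2)\le\exp(-k/8)$. Apply this to $v=gx(\theta')$ for each center $g$ of the covering. With probability at least $1/2$ we get $\langle x(\theta),gx(\theta')\rangle\le3/4$ for all $g\in G$. Hence
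\[
\EE\dist_G\big(x(\theta),x(\theta')\big)^2\ge1/4.
\]

Let $\Phi$ be any map satisfying \eqref{eq:bilip}, and put $f(\theta)=\Phi(x(\theta))$. Since $\Phi$ is $H$-invariant, \eqref{eq:norel} shows that the Fourier coefficients $\hat f(\gamma)$ vanish for $0<\|\gamma\|^2\le s$. Since $f$ is $\Lambda k^{-1/2}$-Lipschitz in each variable, $\sum_\gamma\|\gamma\|^2\|\hat f(\gamma)\|^2\le\Lambda^2$. Therefore
\[
\frac{\lambda^2}4\le\EE\|f(\theta)-f(\theta')\|^2=2\sum_{\gamma\neq0}\|\hat f(\gamma)\|^2\le\frac{2\Lambda^2}s,
\]
that is, $\Lambda/\lambda\ge\sqrt{s/8}$.
\end{proof}

\begin{corollary}\label{cor:finite}
Every nontrivial finite group $G\subset\O(E)$ satisfies $c_2(E/G)\le C\sqrt{\log|G|}$. If $G$ is the group of cyclic shifts of $E=\R^m$, with $m\ge5$ prime, then also $c_2(E/G)\ge c\sqrt{\log|G|}$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:main} with $D=0$. For the second, apply Proposition \ref{prop:lower} to the $p=(m-1)/2$ Fourier planes, with $H=G$ and $B=3$.
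\end{proof}

\section{Invariants of curves}\label{sec:curves}

We return to a closed subgroup $G\subset\O_d(\R)$ of dimension $D$, and $h(G)$ now refers to its action on $\R^d$. For $1\le n\le\infty$, let $\mathcal C_{G,n}$ be the set of all curves in $\R^d$ with the pseudometric $\dist_{G,n}$. Signatures do not form a linear space, but the next lemma shows that lower bounds for $\g_{\le n}$ carry over to them.

\begin{lemma}\label{lem:tangent}
For $n\le n'\le\infty$ with $n$ finite, we have $c_2(\mathcal C_{G,n'})\ge c_2(\g_{\le n}/G)$. This remains true if only curves of length at most $1$ are allowed.
\end{lemma}

\begin{proof}
Let $x=x_1+\dots+x_n$ with $x_j\in W_j$. By Chow's theorem there are curves $Z_j$ with $\IIS_{\le j}(Z_j)=1+x_j$. Let $Z^{x,t}$ be the concatenation of $t^{1/j}Z_j$ for $j=1,\dots,n$. Its length tends to $0$ as $t\downarrow0$. In the submultiplicative norm obtained by summing the norms of all levels, $\IIS(t^{1/j}Z_j)=1+tx_j+O(t^{1+1/j})$. Hence $\IIS(Z^{x,t})=1+tx+o(t)$, and
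\[
t^{-1}\dist_{G,n'}(Z^{x,t},Z^{y,t})\longrightarrow\dist_G(x,y)\qquad\text{for all }x,y\in\g_{\le n}.
\]
The limit is unchanged if curves of length greater than $1$ are replaced by a constant curve. We conclude by Lemma \ref{lem:limit}.
\end{proof}

\subsection{Truncated signatures}

\begin{theorem}\label{thm:truncated}
Let $2\le n<\infty$. Let $A_n$ be either $c_2(\mathcal C_{G,n})$ or $c_2(\g_{\le n}/G)$, that is, the smallest distortion of $G$-invariants of the truncated signature or of the truncated log-signature.
\begin{enumerate}
\item We have $A_n\le C(1+D)^2\sqrt{1+h(G)+D\log n}$.
\item If $G$ is infinite, then $c_G\sqrt{\log n}\le A_n\le C_G\sqrt{\log n}$.
\item If $G=\O_d(\R)$ or $G=\SO_d(\R)$, then $A_n\le Cd^4\sqrt{\log n}$. If moreover $n\ge d^2$, then $A_n\ge c\sqrt{d\log n/\log d}$.
\end{enumerate}
The upper bounds are achieved by finitely many real-valued invariants.
\end{theorem}

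\begin{proof}
The action of $G$ on $T_{\le n}$ is faithful; let $h_n$ be its entropy. An element $\xi$ of the Lie algebra acts on $T_{\le n}$ with norm at most $n\|\xi\|$, so lengths of paths in $G$ increase at most by a factor $n$. By Lemma \ref{lem:doubling},
\begin{equation}\label{eq:hn}
h_n\le h(G)+5D\log_2(2n).
\end{equation}
Apply Theorem \ref{thm:main} and Proposition \ref{prop:finite} to $E=T_{\le n}$, and restrict the resulting map to signatures or to $\g_{\le n}$. This gives the upper bounds in the first two claims. For the third, \eqref{eq:main} and Example \ref{ex:entropy} give distortion at most $Cd^3(\log d)^2\sqrt{\log n}$.

By Lemma \ref{lem:tangent}, it suffices to prove the lower bounds for $\g_{\le n}/G$, and we may assume $n\ge4$. For the action on $T_{\le n}$, a maximal family of disjoint translates of $U_{1/8}$ has at most $2^{h_n+10D}$ members. Hence $G$ is covered by this many operator norm balls of radius $1/4$.

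Let $H\subset G$ be a torus, and let $v_1,\dots,v_q\in\mathbb C^d$ be weight vectors whose weights $\nu_1,\dots,\nu_q$ are linearly independent. For integers $k_1,\dots,k_q\ge0$ with $1\le\sum_lk_l\le n-2$, consider
\[
\operatorname{ad}_{v_q}^{k_q}\cdots\operatorname{ad}_{v_1}^{k_1}[v_1,\bar v_1]\in\g_{\le n}\otimes\mathbb C.
\]
This element is nonzero, since a generator of a free Lie algebra commutes only with its own multiples. It has weight $\sum_lk_l\nu_l$. These weights are nonzero and distinct even up to sign. The real and imaginary parts therefore span
\[
p=\binom{n-2+q}q-1
\]
mutually orthogonal planes on which $H$ acts through distinct characters.

An infinite group $G$ contains a circle, so we can take $q=1$ and $p=n-2$. By \eqref{eq:hn}, Proposition \ref{prop:lower} applies with $B$ depending only on $G$. This proves the second claim. For $\O_d(\R)$ and $\SO_d(\R)$ we can take $q=\lfloor d/2\rfloor$. If $n\ge d^2$, then $p\ge\max(2,n^{q/2}-1)\ge n^{q/4}$, and Proposition \ref{prop:lower} applies with $B=Cd$. This proves the third.
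\end{proof}

\subsection{The entire signature}

We write $\log_+t=\max(\log t,0)$.

\begin{theorem}\label{thm:full}
Let $G\subset\O_d(\R)$ be a closed subgroup.
\begin{enumerate}
\item The space $\mathcal C_{G,\infty}$ has finite Euclidean distortion if and only if $G$ is finite.
\item There is a map $\Phi$ from the set of all curves to a Hilbert space with the following property. If $Z$ and $Z'$ have length at most $L$ and $\delta=\dist_{G,\infty}(Z,Z')$, then
\[
\frac{c_G\,\delta}{\sqrt\Theta\,\log(1+\Theta)}\le\|\Phi(Z)-\Phi(Z')\|\le\delta,\qquad\Theta=\log\big(3+L+\log_+(1/\delta)\big),
\]
where the left-hand side is read as $0$ if $\delta=0$. In particular, $\Phi(Z)=\Phi(Z')$ if and only if $Z$ and $Z'$ agree up to translation, tree-like equivalence and the action of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\sum_{j>n}L^j/j!\le2^{-n}\exp(2L)$, curves of length at most $L$ satisfy
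\begin{equation}\label{eq:tail}
\dist_{G,n}\le\dist_{G,\infty}\le\dist_{G,n}+2^{1-n}\exp(2L).
\end{equation}
If $G$ is finite, then $c_2(\mathcal C_{G,n})$ is bounded in $n$ by Theorem \ref{thm:truncated}, and Lemma \ref{lem:limit} applies. If $G$ is infinite, Lemma \ref{lem:tangent} and Theorem \ref{thm:truncated} give $c_2(\mathcal C_{G,\infty})\ge c_G\sqrt{\log n}$ for every $n$. This proves the first claim.

For $i\ge1$ let $n_i=2^{2^i}$. Theorem \ref{thm:truncated} provides maps $\Phi_i$ on $\mathcal C_{G,n_i}$ that satisfy \eqref{eq:bilip} with $\Lambda=1$ and $\lambda=c_G2^{-i/2}$. We translate them so that they vanish on constant curves, and set $\Phi=\bigoplus_i\Phi_i/(2i)$. Since $\sum_i(2i)^{-2}<1$, this sum converges and satisfies the upper bound.

If $\delta>0$, let $i$ be the smallest index with $n_i\ge3(1+L+\log_+(1/\delta))$. Then $2^i\le C\Theta$, and $\dist_{G,n_i}(Z,Z')\ge\delta/2$ by \eqref{eq:tail}. The $i$th summand alone gives the lower bound.
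\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

For every compact group of linear isometries of $\R^d$, we have determined how the smallest distortion of signature invariants grows with the truncation level. It stays bounded for finite groups and is of order $\sqrt{\log n}$ otherwise. Several questions remain.

The dependence on $d$ is polynomial for the orthogonal group, but our exponents, $1/2$ from below and $3$ from above up to logarithms, do not match. Part of the gap comes from the factor $\Delta$ in the lower bound of \eqref{eq:main}. It arises because Lemma \ref{lem:key} pays for all $D$ directions of an orbit, even for those in which the orbit is flat. We do not know whether $c_2(E/G)\le C\sqrt{1+h(G)}$ holds for all compact groups.

The invariants of \cite{DPRT} are minimal in number and have closed formulas. The number of invariants in Proposition \ref{prop:finite} is very large, as are our absolute constants, and we make no claim about the cost of evaluating them. It would be useful to reach distortion $O_d(\sqrt{\log n})$ with a number of invariants proportional to $\dim\g_{\le n}$, and to evaluate them efficiently for planar and spatial curves.

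For the entire signature, Theorem \ref{thm:full} shows that some loss is unavoidable when the group is infinite. We do not know whether the loss obtained there, essentially $\sqrt{\log\log(1/\delta)}$ for curves of bounded length, is the smallest possible.

Finally, our method needs a group of isometries. For $\operatorname{SL}_d(\R)$ or $\operatorname{GL}_d(\R)$ one would first have to normalize the signature up to an orthogonal transformation. Theorem \ref{thm:truncated} then handles the remaining ambiguity, but the stability of such a normalization is a separate problem.

\end{document}
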